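\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{A short proof for packing six $T$-joins\\ in plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kawarabayashi and Kr\'al' proved that a plane graph whose $T$-cuts all have
even size at least six contains six edge-disjoint $T$-joins.
We give a much shorter proof, which has a single discharging rule.
The same lemmas yield the cases of four and five $T$-joins,
so the Four Color Theorem is the only deep result that has to be assumed.
\end{abstract}

\section{Introduction}

This note concerns edge-disjoint $T$-joins in plane graphs.
Graphs are finite and may have parallel edges.
For a set $T$ of an even number of vertices of a graph $G$,
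a {\em $T$-join} is a set of edges that has odd degree exactly at the vertices of $T$.
The {\em cut} with {\em sides} $A$ and $V(G)\setminus A$ consists of the edges between these two sets,
and its {\em size} is the number of these edges.
It is a {\em $T$-cut} if $|A\cap T|$ is odd, it is {\em odd} if $|A|$ is odd,
and it is {\em trivial} if some side has exactly one vertex.

Every $T$-join meets every $T$-cut, so a smallest $T$-cut bounds the number of edge-disjoint $T$-joins.
The following conjecture of Guenin~\cite{guenin}, which goes back to Seymour,
predicts that the bound is attained in the plane under a parity condition.

\begin{conjecture}
\label{conj}
Let $G$ be a planar graph and $T$ a set of an even number of its vertices.
If the size of every $T$-cut belongs to $\{k,k+2,k+4,\ldots\}$,
then $G$ has $k$ edge-disjoint $T$-joins.
\end{conjecture}

For $k=3$ this amounts to the Four Color Theorem~\cite{ah,rsst}.
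Guenin~\cite{guenin} proved the cases $k=4$ and $k=5$; see also Naserasr and Yu~\cite{ny4,ny5}.
Dvo\v{r}\'ak, Kawarabayashi and Kr\'al'~\cite{dkk} proved the case $k=6$,
and the cases $k=7$ and $k=8$ followed in~\cite{edwards,ceks} and~\cite{ces}.
Our purpose is to give a short proof of the theorem of~\cite{dkk}.

\begin{theorem}
\label{thm-main}
Let $G$ be a plane graph and $T$ a set of an even number of its vertices.
If every $T$-cut has even size at least six, then $G$ has six edge-disjoint $T$-joins.
\end{theorem}

The statement in~\cite{dkk} says only that all $T$-cuts have the same parity.
The case proved there, as here, is that of even parity.
If all $T$-cuts are odd and $T\ne\emptyset$, then $E(G)$ is a $T$-join,
and the edges left over by six disjoint $T$-joins form a seventh.
That variant is therefore exactly the case $k=7$, a separate theorem which we do not reprove.

A {\em $k$-graph} is a $k$-regular graph with no odd cut of size less than $k$; in particular, it has even order.
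In a $k$-regular graph, all odd cuts have the parity of $k$,
and $k$ edge-disjoint $V(G)$-joins are the color classes of a proper $k$-edge-coloring.
Hence Theorem~\ref{thm-main} contains its better-known form.

\begin{theorem}
\label{thm-coloring}
Every planar $6$-graph is $6$-edge-colorable.
\end{theorem}

The framework of our proof is not new.
The reduction to regular graphs and the cuts called mates are due to Guenin~\cite{guenin}.
From Chudnovsky, Edwards, Kawarabayashi and Seymour~\cite{ceks,ces} we take
the use of the underlying simple graph, the way mates are obtained from a switch,
the notion of a door, the initial charge, and the idea that faces with many doors pay across their other edges.
Our door counts for triangles and quadruple edges have counterparts in~\cite{dkk},
and our exceptional pentagon is the ``dangerous'' face of that paper.
All the lemmas we use are proved below.

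The simplification comes from two general statements.
Lemma~\ref{lm-doors} finds doors at the ends of a dual path shared by all mates,
and Lemma~\ref{lm-face} restricts faces of every length at least four at once.
Together they leave four types of faces in need of charge,
and each of these can be paid across single and double edges.
In this way the twelve lemmas on faces, the swaps on six vertices and the seven discharging rules of~\cite{dkk}
are replaced by five short lemmas and one rule.
As in~\cite{dkk}, the step to $k=6$ uses the case $k=5$.
Section~\ref{sect-small}, which a reader who accepts Guenin's theorem can skip,
derives that case from the Four Color Theorem with the same lemmas.

\section{Notation}

Fix $k\ge 4$ and assume that
\begin{equation}
\text{every planar $(k-1)$-graph is $(k-1)$-edge-colorable.}\label{eq-ind}
\end{equation}
For distinct vertices $u$ and $v$ of a graph $G$, let $m(uv)$ be the number of edges joining them.
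A {\em minimal counterexample} is a pair $(G,T)$ that violates Conjecture~\ref{conj} for this $k$,
has $|V(G)|+|E(G)|$ as small as possible and, subject to that, has
\[ \Phi(G)=\sum_{\{u,v\}} 2^{m(uv)} \]
as large as possible, the sum being over all pairs of distinct vertices.
From now on $(G,T)$ is a minimal counterexample.
Clearly $T\ne\emptyset$ and $G$ has no loops.
Also, $G$ is connected, because every component satisfies the hypothesis of the conjecture.

Let $H$ be the underlying simple graph of $G$, with a fixed drawing in the plane.
Faces are always faces of $H$.
An edge $e$ of $H$ is {\em single}, {\em double}, {\em triple} or {\em quadruple}
if its {\em multiplicity} $m(e)$ is $1$, $2$, $3$ or $4$.
For $P\subseteq E(H)$, we write $m(P)$ for the sum of the multiplicities.
Two edges are {\em disjoint} if they have no common end, and otherwise they {\em meet}.

We will see that $H$ is $2$-connected, so every face is bounded by a cycle.
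The {\em type} of a face is the cyclic sequence of the multiplicities of its edges,
and a {\em triangle} is a face of length three.
If $e$ is an edge of a face $f$, the face {\em across} $e$ is the other face incident with $e$.
We call $e$ a {\em door} of $f$ if $e$ is single and the face across $e$ has a single edge disjoint from $e$.
In particular, the face across a door is never a triangle.

A {\em bond} of a connected graph is a cut both of whose sides are nonempty and connected.
Every cut is a disjoint union of bonds, so every $T$-cut contains a $T$-cut that is a bond.
The bonds of $H$ are the cycles of its dual graph.

\section{Structure of a minimal counterexample}

\subsection{Odd cuts}

We begin with the reduction to regular graphs.

\begin{lemma}
\label{lm-cuts}
Every non-trivial $T$-cut has size at least $k+2$.
Moreover, $T=V(G)$ and $G$ is $k$-regular.
\end{lemma}

\begin{proof}
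Suppose that a non-trivial $T$-cut has size $k$. Being a smallest $T$-cut, it is a bond.
Contracting either side to a vertex, which we put in $T$, gives a smaller planar graph satisfying the hypothesis.
So each of the two contracted graphs has $k$ disjoint joins, and each of these joins uses exactly one edge of the cut.
Uniting the joins that use the same edge gives $k$ disjoint $T$-joins of $G$, a contradiction.

Now suppose that some vertex $v$ is not in $T$ or has degree other than $k$.
Then the cut with side $\{v\}$ is not a $T$-cut of size $k$.
If $v$ has only one neighbor $x$, delete $v$ and, if $v\in T$, replace $T$ by $T\triangle\{v,x\}$.
The hypothesis is preserved, so the new graph has $k$ disjoint joins.
They are $T$-joins of $G$ if $v\notin T$. If $v\in T$, they become $T$-joins when each is given its own edge $vx$.

Otherwise, a drawing of $G$ has two edges $vx$ and $vy$ that are consecutive around $v$ and satisfy $x\ne y$.
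Replace them by an edge $xy$.
A cut changes its size only if it separates $v$ from both $x$ and $y$, and then the size drops by two.
Such a $T$-cut is non-trivial or has the side $\{v\}$, so its size was at least $k+2$.
Hence the new graph has $k$ disjoint $T$-joins, and so does $G$.
\end{proof}

Thus $G$ is a planar $k$-graph with no $k$-edge-coloring.

\begin{lemma}
\label{lm-three}
The graph $H$ is $2$-connected, and any three vertices span at most $k-1$ edges of $G$.
Consequently, every vertex has at least three neighbors, and $m(e)\le k-2$ for every edge $e$ of $H$.
\end{lemma}

\begin{proof}
In a $k$-regular graph on four vertices, disjoint pairs of vertices have equal multiplicities,
so the graph is a union of perfect matchings. The same conclusion is trivial for two vertices.
Hence $|V(G)|\ge 6$.
Three vertices spanning $t$ edges therefore form a side of a non-trivial odd cut.
So $3k-2t\ge k+2$, that is, $t\le k-1$.

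If $z$ were a cutvertex, then $H-z$ would have a component of odd order.
This component would take all $k$ edges at $z$, leaving none for the other components.
\end{proof}

\subsection{Existence of mates}

A {\em switch} is a path $xuvy$ in $H$ such that $x$ and $y$ lie on a common face and
$m(uv)\ge\max\{m(xu),m(vy)\}$.
The bonds $Q_c$ in the next lemma are the {\em mates} of the switch.

\begin{lemma}
\label{lm-mates}
For every switch $xuvy$, we can give each edge of $H$ a set of colors from $\{1,\ldots,k\}$
and find bonds $Q_1,\ldots,Q_{k-1}$ of $H$ with the following properties.
\begin{itemize}
\item[(i)] Each edge $e$ has $m(e)$ colors, except that $uv$ has one more and $xu$ and $vy$ have one fewer.
Edges that meet have no common color, and no edge at $x$ or $y$ has color $k$.
\item[(ii)] Each $Q_c$ separates $\{x,u\}$ from $\{v,y\}$.
\item[(iii)] In $Q_c$, color $k$ does not occur, color $c$ occurs on at least five edges,
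and every other color occurs on exactly one edge.
\end{itemize}
\end{lemma}

\begin{proof}
Obtain $G'$ from $G$ by deleting one edge $xu$ and one edge $vy$ and adding new edges $uv$ and $xy$.
Then $G'$ is planar and $k$-regular.
No cut loses more than two edges, so $G'$ is a $k$-graph by Lemma~\ref{lm-cuts}.
Since
\[ \Phi(G')-\Phi(G)=2^{m(uv)}+2^{m(xy)}-2^{m(xu)-1}-2^{m(vy)-1}>0, \]
the graph $G'$ has a $k$-edge-coloring. Name the colors so that the new edge $xy$ has color $k$.
Give each edge of $H$ the colors of the edges of $G'$ with the same ends, ignoring the new edge $xy$.
Then (i) holds.

Let $c<k$. The color class $M_c$ avoids the new edge $xy$,
so we may also regard it as a perfect matching of $G$.
The graph $G-M_c$ is not $(k-1)$-edge-colorable.
By (\ref{eq-ind}) and parity, it has an odd cut of size at most $k-3$.
We may choose this cut to be a bond $Q_c$ of $H$.
In $G'-M_c$, the same cut has size at least $k-1$, because it meets each of the other $k-1$ color classes.

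So the cut has gained two edges. It contains both added edges and neither deleted one, which is (ii).
Its sizes in $G-M_c$ and $G'-M_c$ are exactly $k-3$ and $k-1$.
Hence each color other than $c$ occurs exactly once in this cut of $G'$, color $k$ being on the new edge $xy$.
Finally, the cut is non-trivial by (ii), so it has size at least $k+2$ in $G$.
It therefore contains at least five edges of $M_c$.
\end{proof}

\subsection{Doors}

A {\em passage} of a switch $xuvy$ is a set $P$ contained in all its mates
that consists either of $uv$ alone or of $uv$ and one more edge on a common face with $uv$.
In the dual graph, $P$ is a subpath of each of the cycles $Q_c$.
Its two {\em ends} are faces of $H$.
By Lemma~\ref{lm-mates}(ii), passages arise in the following two ways.
\begin{itemize}
\item[(P1)] Let $x,u,v,y$ be consecutive vertices of a face of length at least four.
If $m(uv)\ge\max\{m(xu),m(vy)\}$, then $\{uv\}$ is a passage of the switch $xuvy$.
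Its ends are the two faces incident with $uv$.
\item[(P2)] Let $uvw$ be a triangle, and let $ux$ be the other edge at $u$ of the face across $uw$.
Note that $x\ne v$, as $u$ has at least three neighbors.
If $m(uv)\ge\max\{m(xu),m(vw)\}$, then $\{uv,uw\}$ is a passage of the switch $xuvw$.
Its ends are the faces across $uv$ and $uw$.
\end{itemize}

\begin{lemma}
\label{lm-doors}
Let $P$ be a passage of a switch $xuvy$.
\begin{itemize}
\item[(a)] If $m(P)=k-2$, then each end of $P$ has at least $k-1$ doors outside $P\cup\{xu,vy\}$.
\item[(b)] If $m(P)=k-3$ and $k\ge 5$, then some end of $P$ has at least three doors.
\end{itemize}
\end{lemma}

\begin{proof}
Since $P$ lies in all mates, no color occurs on it twice.
So exactly $k-2-m(P)$ of the colors $1,\ldots,k-1$ are {\em missing} from $P$.
For each $c<k$, the set $Q_c\setminus P$ is a dual path between the ends of $P$.
It has at least four edges and avoids $xu$ and $vy$.
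Any color on it other than $c$ is a missing color and occurs on it only once.

Call an edge of this path {\em pure} if $c$ is its only color.
If the path leaves an end $f$ of $P$ by two pure edges,
then these edges are single and disjoint and lie on a common face.
Thus the first of them is a door of $f$.
Different colors $c$ give different doors.

In case (a) all edges are pure, so every $c$ gives a door of each end.
In case (b) there is one missing color $p$, so at most one edge of the path is not pure.
Every $c$ then gives a door of at least one end, and $c=p$ gives a door of both.
So the two ends have at least $k\ge 5$ doors between them.
\end{proof}

\begin{lemma}
\label{lm-heavy}
Let $e$ be an edge of a face $f$ with $m(e)=k-2$.
Then the two edges of $f$ that meet $e$ are single,
and $f$ has at least $k-1$ doors other than these two edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-three}, the two edges are single and $f$ is not a triangle.
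Apply (P1) and Lemma~\ref{lm-doors}(a).
\end{proof}

\subsection{Structure of faces}

One mate is enough to restrict the faces that are not triangles.

\begin{lemma}
\label{lm-face}
Let $e$ be an edge of a face $f$ of length at least four.
Suppose that $m(e)\le k-3$ and that no edge of $f$ meeting $e$ has larger multiplicity than $e$.
Then $f$ has an edge $g$ disjoint from $e$ such that $m(e)+m(g)\le k-2$, and
\[ m(e)+m(h)+m(g)\le k-1 \]
for every edge $h$ of $f$ that meets both $e$ and $g$.
\end{lemma}

\begin{proof}
Let $e=uv$ and consider the switch $xuvy$ of (P1).
Let $S$ be the set of colors less than $k$ that do not occur on $e$, so that $|S|=k-2-m(e)\ge 1$.
Choose $c\in S$.
The mate $Q_c$ contains a second edge $g$ of $f$, which is neither $xu$ nor $vy$.
By Lemma~\ref{lm-mates}(iii), all colors of $g$ are in $S$, so $m(g)\le |S|$.
An edge $h$ as in the statement is $xu$ or $vy$.
By Lemma~\ref{lm-mates}(i), its $m(h)-1$ colors are also in $S$ and differ from those of $g$.
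Hence $m(g)+m(h)-1\le|S|$.
\end{proof}

From here to the end of Section~\ref{sect-charge}, let $k=6$.
The {\em weight} of an edge $e$ is $3-m(e)$, and the weight of a face or path is the sum of the weights of its edges.
A face is {\em rich} if it has at least three doors.
It is {\em poor} if it has weight at most five and no quadruple edge.

\begin{lemma}
\label{lm-poor}
Every poor face has type $(2,1,1)$, $(2,2,1)$, $(3,1,1)$ or $(3,2,3,1,1)$.
\end{lemma}

\begin{proof}
For triangles this follows from Lemma~\ref{lm-three}.
Let $f$ be a poor face of length at least four.

Suppose that $f$ has no triple edge.
Then $f$ has length four and at most one single edge, or length five and no single edge.
Let $e$ be a double edge of $f$, chosen to meet the single edge if there is one.
Every edge of $f$ disjoint from $e$ is double and is joined to $e$ by a double edge of $f$.
This contradicts Lemma~\ref{lm-face}.

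So $f$ has a triple edge $e$. By Lemma~\ref{lm-three}, no two triple edges meet.
Lemma~\ref{lm-face} gives a single edge $g$ disjoint from $e$
such that neither of the two boundary paths between $e$ and $g$ consists of just a double edge.
As $g$ has weight two, one of these paths has weight at most one.
Read from $e$, it must consist of a double edge $h$ followed by a triple edge $e'$.

Lemma~\ref{lm-face} applied to $e'$ gives a single edge $g'\ne g$, which lies on the other path.
The edges $h$, $g$ and $g'$ already have total weight five, so all other edges of $f$ are triple.
Hence $g'$ meets $e$, and at most one edge lies between $g$ and $g'$.
Such an edge would be triple and would meet both single edges of $f$, contrary to Lemma~\ref{lm-face}.
So $f$ has type $(3,2,3,1,1)$.
\end{proof}

\begin{lemma}
\label{lm-support}
A poor face of weight $6-j$ has at least $j$ single or double edges across which the face is rich.
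\end{lemma}

\begin{proof}
Consider first a poor triangle $uvw$ with $m(uv)\ge m(uw)\ge m(vw)$, and let $x$ be as in (P2).

For the types $(2,2,1)$ and $(3,1,1)$ we have $j=2$ and $m(uv)+m(uw)=4$.
Thus $m(ux)\le 2\le m(uv)$.
By (P2) and Lemma~\ref{lm-doors}(a), the faces across $uv$ and $uw$ are rich.
This settles the type $(2,2,1)$. For the type $(3,1,1)$, the face across $vw$ is also rich, by symmetry.

For the type $(2,1,1)$ we have $j=1$.
By Lemma~\ref{lm-doors}(b), it suffices to find a passage $P$ with $m(P)=3$
whose ends are the faces across $uv$ and $uw$.
If $m(ux)\le 2$, then (P2) provides one.
Otherwise $ux$ is triple and $u$ has exactly three neighbors, so these two faces are the faces incident with $ux$.
The one containing $uv$ is not a triangle, by Lemma~\ref{lm-three}, and (P1) provides the passage $\{ux\}$.

Finally, let $uvyzx$ be a face of type $(3,2,3,1,1)$ in which $uv$ and $yz$ are triple and $vy$ is double.
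Again $j=1$. Each mate of the switch $xuvy$ contains $yz$ or $zx$.
The edges $uv$ and $yz$ have four and three of the colors $1,\ldots,5$, so they share at least two colors.
Hence no mate contains $yz$.
So $P=\{uv,zx\}$ is a passage with $m(P)=4$, and the face across $zx$ is rich by Lemma~\ref{lm-doors}(a).
\end{proof}

\section{Discharging phase}
\label{sect-charge}

\subsection{The discharging rule}

The {\em initial charge} of a face is its weight minus six.
Let $F$ be the set of faces.
Since $2m(E(H))=6|V(H)|$, Euler's formula shows that the total charge is
\[ 6|E(H)|-6|V(H)|-6|F|=-12. \]
The {\em final charge} is the result of the following rule.

\begin{description}
\item[Rule] Every rich face sends one unit across each of its single or double edges that is not one of its doors.
\end{description}

\subsection{Final charge of faces}

\begin{lemma}
\label{lm-final-rich}
Every rich face $f$ has non-negative final charge.
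\end{lemma}

\begin{proof}
Let the {\em value} of an edge of $f$ be its weight minus what $f$ sends across it.
This is $2$ for a door, $1$ for any other single edge, $0$ for a double or triple edge, and $-1$ for a quadruple edge.
We must show that the values sum to at least six.

Orient the boundary of $f$, and move the $-1$ of each quadruple edge to the next edge,
which is single by Lemma~\ref{lm-heavy}. Now no value is negative.
If no door directly follows a quadruple edge, then at least three doors still have value two.
If some door does, then Lemma~\ref{lm-heavy} gives five further doors, and all six have value at least one.
\end{proof}

\begin{lemma}
\label{lm-final-other}
Every face $f$ that is not rich has non-negative final charge.
\end{lemma}

\begin{proof}
The face $f$ sends nothing, and it has no quadruple edge by Lemma~\ref{lm-heavy}.
So we may assume that $f$ is poor, with initial charge $-j$.
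By Lemma~\ref{lm-poor}, $f$ does not have two disjoint single edges.
Hence no edge of $f$ is a door of the face across it, and $f$ receives at least $j$ units by Lemma~\ref{lm-support}.
\end{proof}

\subsection{Finale}

For $k=6$, assumption (\ref{eq-ind}) is Guenin's theorem that planar $5$-graphs are $5$-edge-colorable.
If Theorem~\ref{thm-main} were false, a minimal counterexample would exist.
Its faces would have total charge $-12$, contrary to Lemmas~\ref{lm-final-rich} and~\ref{lm-final-other}.
This proves Theorems~\ref{thm-main} and~\ref{thm-coloring}.

\section{The cases $k=4$ and $k=5$}
\label{sect-small}

Lemmas~\ref{lm-cuts}--\ref{lm-face} hold for every $k\ge 4$, and we now use them to reprove Guenin's theorem.
Related counts appear in~\cite{guenin,ksy}.
For $k=4$, assumption (\ref{eq-ind}) is Tait's form of the Four Color Theorem:
every bridgeless cubic planar graph is $3$-edge-colorable.
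The case $k=4$ then supplies (\ref{eq-ind}) for $k=5$.
In each case we redistribute a negative total charge so that no face is negative.

\subsection{Four $T$-joins}

Give a face with $s$ single edges the charge $s-4$. By Euler's formula, the total is $-8$.
Every triangle has type $(1,1,1)$, and we let it take $1/3$ across each of its edges.

Let $f$ be a face that has a double edge or shares an edge with a triangle.
Then $f$ has three doors and two further single edges.
This is Lemma~\ref{lm-heavy} if $f$ has a double edge.
Otherwise it follows from (P2) and Lemma~\ref{lm-doors}(a), with $f$ as the face across $uw$.
So $s\ge 5$, and $f$ keeps at least $s-4-(s-3)/3>0$.
In particular, no triangle loses charge, and triangles end with charge zero.
All remaining faces have $s\ge 4$ and lose nothing.

\subsection{Five $T$-joins}

Now let an edge $e$ have weight $5-2m(e)$, and give each face its weight minus ten. The total is $-20$.
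A face sends one unit across an edge $e$ to a triangle
if it has at least four doors, or if it has three doors and $e$ is single.
Since $e$ is not a door, triangles send nothing.

A triangle of type $(2,1,1)$ starts with $-3$.
By (P2), Lemma~\ref{lm-doors}(a) and symmetry, it receives a unit across each edge.
The only other type of a triangle $uvw$ is $(1,1,1)$, with charge $-1$.
If $u$ has exactly three neighbors, its third edge is triple, and Lemma~\ref{lm-heavy} applies to the face across $uw$.
Otherwise, after exchanging $v$ and $w$ if necessary, the edge $ux$ in (P2) is single, and Lemma~\ref{lm-doors}(b) applies.
Either way, the triangle receives a unit.

Let $f$ be a face of length $\ell\ge 4$, and define values as in Lemma~\ref{lm-final-rich}.
A door has value $3$, any other single edge at least $2$, a double edge at least $0$, and a triple edge $-1$.
We need a sum of at least ten.
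If $f$ has a triple edge, move each $-1$ to the next edge as before.
Lemma~\ref{lm-heavy} then gives a sum of at least $4\cdot 2+1+1$.
If $f$ has no triple edge but sends some charge, the sum is at least $4\cdot 3$ or $3\cdot 3+2$.

Otherwise the sum is $\ell+2s$, where $s$ is the number of single edges, and we may assume that $f$ has a double edge.
By Lemma~\ref{lm-face}, each double edge $e$ of $f$ is disjoint from a single edge $g$ of $f$
such that all edges of $f$ meeting both $e$ and $g$ are single.
Choosing $e$ next to a single edge gives $s\ge 2$, which suffices if $\ell\ge 6$.
If $\ell=4$, the lemma gives $s=3$.
If $\ell=5$, it gives two consecutive single edges.
The other three edges are not all double, since the lemma would fail for the middle one. So $s\ge 3$, as required.

\end{document}
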